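\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BN}{\mathit{BN}}
\newcommand{\BNd}{\mathit{BN}_\bullet}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}

\title{Functoriality of Khovanov homology beyond isotopy:\\ an area criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With Sano's choice of signs, the Khovanov map of a link cobordism $S$ depends only on its smooth isotopy class. We show that the map survives much rougher changes. A homeomorphic cobordism induces the same map as soon as it has small area in one thin shell around $S$, whatever it does on either side of the shell. Consequently the functor is continuous under weak convergence of area measures. It is invariant under $W^{1,p}$-isotopies exactly when $p\ge 2$.
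\end{abstract}

\section{Introduction}\label{sec:intro}

A link cobordism in $W=\RR^3\times[0,1]$ induces a map on Khovanov homology \cite{Kho00}. Jacobsson \cite{Jac04} and Bar-Natan \cite{BN05} showed that smooth isotopy rel boundary changes this map at most by a sign. Sano \cite[Theorem 1]{San21} removed the sign without leaving Bar-Natan's setting. With his normalization, the functor
\[
\BN\colon \mathit{Cob}^4(\emptyset)\to \mathit{Kob}(\emptyset)
\]
sends isotopic cobordisms to chain homotopic maps. We use this normalization throughout.

Several operations other than isotopy are known to preserve the Khovanov map, at least up to sign. They include the sweep-around move of Morrison, Walker and Wedrich \cite{MWW22}, local knotting \cite{SS22}, and changing the linking between the parts of a cobordism of split links, which is due to Gujral and Levine \cite{GL22}. Recently Ren and Zhan \cite{RZ26} added rim surgery and, more generally, the replacement of an annulus near a curve on the surface. On the other hand, Hayden and Sundberg \cite{HS24} showed that topological isotopy does not preserve the map. In this paper we replace isotopy by a condition on how one cobordism crosses the boundary of a tubular neighborhood of the other.

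Link cobordisms are smooth, compact, oriented, and products near $\partial W$. We write $S^\partial$ for the union of the components of $S$ that have nonempty boundary.

\begin{definition}\label{def:follow}
Let $S,S'$ be link cobordisms with the same oriented boundary. We say that $S'$ \emph{follows} $S$ if $S^\partial$ has a tubular neighborhood $N\cong S^\partial\times D^2$ such that $S'$ meets $Y=S^\partial\times\partial D^2$ transversely, in a link contained in a finite disjoint union of $3$-balls in the interior of $Y$.
\end{definition}

Nothing is assumed about $S'$ inside or outside $N$. In particular $S'$ need not be close to $S$.

\begin{theorem}\label{thm:main}
Suppose that $S'$ follows $S$.
\begin{enumerate}
\item If $S'$ is homeomorphic to $S$, then $\BN(S')\simeq\BN(S)$.
\item If $S$ and $S'$ are connected with nonempty boundary, then $m=g(S')-g(S)$ is nonnegative and $\BN(S')\simeq \BN(S^{(m)})$, where $S^{(m)}$ is $S$ with $m$ trivial handles attached.
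\end{enumerate}
\end{theorem}

There is no sign ambiguity here. The theorem therefore holds for the universal theory over $\ZZ[h,t]$ of \cite{Kho06} and for all of its base changes. Its hypothesis can be checked by measuring an area.

\begin{theorem}\label{thm:area}
For every link cobordism $S$ and every $\kappa<2$ there is $r_0>0$ with the following property. Let $S'$ have the same oriented boundary as $S$, and suppose that
\begin{equation}\label{eq:area}
\Area\{x\in S' : \rho<\dist(x,S^\partial)<r\}<\kappa\,\pi(r^2-\rho^2)
\end{equation}
for some $0\le\rho<r\le r_0$. Then $S'$ follows $S$. In particular $\BN(S')\simeq\BN(S)$ if $S'$ is homeomorphic to $S$. The last conclusion is false in general for every $\kappa>4$.
\end{theorem}

The number $\pi(r^2-\rho^2)$ is the area of one sheet crossing $S$ perpendicularly. Thus \eqref{eq:area} is optimal up to a factor of at most two. We do not determine the best constant, which lies between $2$ and $4$. For Sobolev topologies the answer is complete. By a \emph{$W^{1,p}$-isotopy} we mean a family of smooth embeddings of a fixed surface onto link cobordisms, constant on the boundary, which is only required to be continuous in the $W^{1,p}$ norm.

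\begin{corollary}\label{cor:cont}
\leavevmode
\begin{enumerate}
\item Let $S_n$ be link cobordisms homeomorphic to $S$ with the same oriented boundary. Suppose that their area measures converge weakly to a Radon measure $\mu$ with
\[
\liminf_{r\to0}\ \frac{\mu\{x: 0<\dist(x,S^\partial)\le r\}}{\pi r^2}<2,
\]
for instance to a measure supported on $S$. Then $\BN(S_n)\simeq\BN(S)$ for all large $n$.
\item Let $p\ge1$. The functor $\BN$ is invariant up to chain homotopy under $W^{1,p}$-isotopies if and only if $p\ge2$.
\end{enumerate}
\end{corollary}

Neither weak convergence nor $W^{1,2}$-convergence keeps the surfaces in a neighborhood of $S$.

The proof of Theorem \ref{thm:main} treats the two sides of $Y$ differently. Outside $N$ we use the deformation of Batson and Seed \cite{BS15} in the manner of Gujral and Levine, whose argument we carry out over $\ZZ[h,t]$. Inside $N$ we use a filtration, suggested by the description of $1$-handles through Hochschild homology in \cite{Roz10,MWW23}. These steps determine $\BN(S')$ up to a coefficient, which Sano's formula for the canonical classes then computes.

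Section \ref{sec:prelim} collects the facts we need about Bar-Natan's complexes. Section \ref{sec:compare} compares the maps of $S$ and $S'$. Section \ref{sec:proofs} proves the theorems and gives the example that shows their limits.

\section{Preliminaries}\label{sec:prelim}

Put $R=\ZZ[h,t]$ and $A=R[X]/(X^2-hX-t)$. We compute in the dotted version of Bar-Natan's category over $R$ \cite{BN05,Kho06}. Writing $X$ for a dot, its relations are these: a sphere is $0$, a sphere with one dot is $1$, $X^2=hX+t$, and a tube between two sheets equals $X_1+X_2-h$. Cobordisms between smoothings, dotted or not, are taken up to homeomorphism rel boundary.

We write $[E]$ for the complex of an oriented tangle diagram $E$ in this category, and $\BNd(S)$ for the image of $\BN(S)$. The following facts are standard.

\begin{itemize}
\item[(F1)] The complexes are compatible with planar composition. Up to sign, the map of a Reidemeister or Morse move is a map between the two local tangles, tensored with the identity. It has homological degree $0$. For a Reidemeister move it is a homotopy equivalence of quantum degree $0$. The map $\BNd(S)$ has quantum degree $\chi(S)$, where $X,h,t$ have degrees $-2,-2,-4$.
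\item[(F2)] A circle is isomorphic to a sum of two shifted copies of the empty diagram (delooping). The endomorphism ring of $n$ parallel arcs is $A^{\otimes n}$.
\item[(F3)] At a crossing $k$, the reversed saddle defines an operator $\xi_k$ of bidegree $(-1,-2)$. These operators anticommute and square to zero. The tube relation gives
\[
d\xi_k+\xi_k d=X_e+X_{e'}-h,
\]
where $e,e'$ is either pair of opposite edges at $k$.
\end{itemize}

\begin{lemma}\label{lem:braid}
Let $E$ be a braid diagram on $n\ge0$ strands, oriented arbitrarily. The homology of $\Hom([E],[E])$ is concentrated in homological degree $0$. It equals $A^{\otimes n}$, acting by dots, and its part of quantum degree $0$ is $\ZZ\cdot\mathrm{id}$.
\end{lemma}

\begin{proof}
By invariance under the second Reidemeister move, stacking the inverse braid on top is an equivalence of homotopy categories. It takes $[E]$ to the trivial braid and commutes with dots at the bottom endpoints. Now apply (F2).
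\end{proof}

The next lemma lets us return to the undotted category.

\begin{lemma}\label{lem:faithful}
Let $D,D'$ be link diagrams, not both empty. Two chain maps $\BN(D)\to\BN(D')$ are homotopic if their images in the dotted category are.
\end{lemma}

\begin{proof}
Mark a point of $D$ or $D'$ away from the crossings. Let $H$ add a handle to the marked component of a cobordism. By Naot \cite{Nao06}, the undotted morphisms between two smoothings are spanned over $\ZZ[H]$ by surfaces $\Sigma_I$. In $\Sigma_I$, a planar surface joins the marked circle to a set $I$ of other circles, and the remaining circles bound discs.

The dotted morphisms form a tensor power of $A$, with one factor for each circle. Give the marked circle the index $0$. Then $H$ becomes $2X_0-h$ and $\Sigma_I$ becomes $\prod_{i\in I}(X_0+X_i-h)$. These products form a basis over the marked factor, which is $\ZZ[h,X_0]=\ZZ[H,X_0]$. Hence the dotted $\Hom$ complex is the undotted one tensored with $\ZZ[X_0]$, and contains it as a direct summand.
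\end{proof}

Adjoin to $R$ the roots $u,v$ of $X^2-hX-t$, and invert $c=v-u$. Over the resulting ring, the homology of a link diagram $D$ has a basis of \emph{canonical classes}, indexed by the orientations of $D$ \cite[Proposition 2.10]{San21}. Let $\alpha(D)$ and $\beta(D)$ be the classes of the given orientation and of its reverse. A dot acts diagonally in this basis. It multiplies one of $\alpha(D),\beta(D)$ by $u$ and the other by $v$.

\begin{proposition}[{\cite[Proposition 3.4]{San21}}]\label{prop:sano}
Let $S\colon D\to D'$ have no closed components. The coefficient of $\alpha(D')$ in the image of $\alpha(D)$ is $c^j$, and the coefficient of $\beta(D')$ in the image of $\beta(D)$ is $(-c)^j$. The integer $j$ depends only on $D$, $D'$ and $\chi(S)$.
\end{proposition}

Comparing the coefficients of $\alpha(D')$ gives the following.

\begin{corollary}\label{cor:one}
Let $S,S'\colon D\to D'$ have no closed components. Then $\BNd(S')\not\simeq0$. If $\chi(S')=\chi(S)$ and $\BNd(S')\simeq n\,\BNd(S)$ with $n\in\ZZ$, then $n=1$.
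\end{corollary}

\begin{definition}
For a generic cobordism $S$, consider the maps obtained from $\BNd(S)$ by inserting finitely many dots between the moves of its movie. Let $M(S)$ be the $R$-span of their homotopy classes.
\end{definition}

\begin{lemma}\label{lem:M}
The module $M(S)$ vanishes in quantum degrees above $\chi(S)$, and in degree $\chi(S)$ it is $\ZZ\cdot\BNd(S)$. If $S$ is connected with nonempty boundary, then $M(S)=A\cdot\BNd(S)$, where $A$ acts at a chosen boundary point.
\end{lemma}

\begin{proof}
The first statement holds because $X,h,t$ have negative degree. By (F3), a dot slides past a crossing up to homotopy, at the cost of replacing $X$ by $h-X$. It also commutes with any move that takes place away from it. If $S$ is connected, these operations bring every dot to the chosen point.
\end{proof}

\section{Comparing cobordism maps}\label{sec:compare}

We write $s\in[0,1]$ for time. The direction of $\RR^3$ along which diagrams are projected is called \emph{vertical}.

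\subsection{Linked cobordisms}

For $h=t=0$ the next proposition is due to Gujral and Levine \cite{GL22}, and we follow their strategy.

\begin{proposition}\label{prop:split}
Let $S=S_1\sqcup S_2$, and suppose that a vertical plane in $\RR^3$ separates $\partial S_1$ from $\partial S_2$. Then $\BNd(S)\simeq\pm\BNd(S_1)\otimes\BNd(S_2)$.
\end{proposition}

\begin{proof}
Take $S$ generic. Label the strands of $S_i$ by $i$, and call a crossing \emph{mixed} if it involves both labels.

\emph{Step 1: deformed complexes.} Give each diagram of the movie the checkerboard shading with white unbounded region. For an edge $e$, put $x_e=X_e$ if the region on its left is black, and $x_e=h-X_e$ otherwise. By (F3), a strand passing through a crossing $k$ satisfies
\[
x_{\mathrm{in}}-x_{\mathrm{out}}=\pm(d\xi_k+\xi_kd).
\]
The two strands at $k$ give opposite signs, because the regions to the left of their incoming edges are adjacent. If $k$ is mixed, let $\epsilon_k$ be the sign for the strand labeled $2$.

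Let $y$ be a variable of bidegree $(2,2)$. For a tangle $E$ in one of the diagrams, let $[E]_y$ be $[E]\otimes\ZZ[y^{\pm1}]$ with the operator
\[
d_y=d+y\sum_{k\text{ mixed}}\epsilon_k\xi_k .
\]
Then $y^{-1}d_y^2$ is the sum of $x_{\mathrm{in}}-x_{\mathrm{out}}$ over the passages of strands labeled $2$ through mixed crossings. We may include their passages through the other crossings, since these cancel in pairs. The sum then telescopes to a signed sum of the $x_e$ at the endpoints labeled $2$. Therefore $[D]_y$ is a complex for a link diagram $D$. Likewise $\Hom([E]_y,[E']_y)$ is a complex whenever $E$ and $E'$ have the same labeled, oriented and shaded boundary. The construction is compatible with planar composition.

\emph{Step 2: deformed maps.} Let $\phi\colon[E]\to[E']$ be the local map of a move. If the move involves only one label, put $\phi_y=\phi$.

Otherwise it is a second or third Reidemeister move. By Lemma \ref{lem:braid}, the homology of $\Hom([E],[E'])$ lies in homological degree $0$, and its part of quantum degree $0$ is $\ZZ\phi$. Filter $\Hom([E]_y,[E']_y)$ by powers of $y$. The filtration is finite in each homological degree. The first page of its spectral sequence lies in even degrees, so the sequence collapses. Hence the homology in bidegree $(0,0)$ is infinite cyclic, generated by a cycle
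\[
\phi_y=\phi+y\phi_1+y^2\phi_2+\cdots .
\]
Composing along the movie gives a chain map $F_y$ whose coefficient of $y^0$ is $\pm\BNd(S)$.

\emph{Step 3: crossing changes.} Let $\tilde S$ be obtained by translating $S_2$ vertically until it lies entirely above $S_1$. Its movie differs from that of $S$ only by switching some mixed crossings. We mark the corresponding tangles and maps by a tilde.

At a positive mixed crossing, $d_y$ is the saddle from the oriented smoothing to the unoriented one, and $\epsilon_ky$ times the saddle in the other direction. At a negative one the two coefficients are exchanged. So the map that is the identity on the oriented smoothing and $\epsilon_ky$ on the unoriented one is an isomorphism from the positive crossing to the negative one. It has bidegree $(0,-2)$.

Tensoring these maps and their inverses gives isomorphisms $\Psi_E\colon[E]_y\to[\tilde E]_y$. Their homological degree is $0$, and their quantum degree is the change in writhe. For a move involving both labels, $\Psi_E$ and $\Psi_{E'}$ have the same bidegree, because the move preserves writhe in both movies. Thus $\Psi_{E'}\phi_y\Psi_E^{-1}$ and $\tilde\phi_y$ generate the same infinite cyclic group, and are homotopic up to sign. For the other moves there is nothing to compare.

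The end diagrams have no mixed crossings, so there $\Psi=\mathrm{id}$ and $d_y=d$. It follows that $F_y\simeq\pm\tilde F_y$. Taking the coefficient of $y^0$ in a homotopy gives $\BNd(S)\simeq\pm\BNd(\tilde S)$. Finally, the two parts of $\tilde S$ lie at different heights. They can therefore be moved independently, rel boundary, to the two sides of the given plane. The map is then a tensor product up to sign.
\end{proof}

\subsection{Changes inside a handlebody}

\begin{definition}
Let $V\subset\operatorname{int}W$ be a handlebody made of $0$- and $1$-handles. It is \emph{adapted} to $S$ if each handle either misses $S$, or forms with $S$ the standard pair $(B^4,B^2)$ or $(B^3,B^1)\times[0,1]$ respectively.
\end{definition}

\begin{proposition}\label{prop:handle}
Let $V$ be adapted to a generic cobordism $S$. If $S'$ agrees with $S$ outside $V$, then $\BNd(S')\in M(S)$.
\end{proposition}

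\begin{proof}
\emph{Step 1: the movie of $S'$.} Let $\Gamma$ be the core graph of $V$. Each edge either lies in $S$ or meets $S$ at most at its ends. Shrinking the handles moves $V$ into any given neighborhood of $\Gamma$, by an ambient isotopy that preserves $S$.

Perturb $\Gamma$, again preserving $S$, so that it projects injectively to $\RR^2\times[0,1]$ and misses the points where the moves of $S$ occur. After adding finitely many vertices, general position gives two further properties:
\begin{itemize}
\item Time is strictly monotone on each edge, and no interior point of an edge has the same projection as another point of $S$.
\item Near each vertex, the movie of $S$ is up to planar isotopy a constant tangle, which is empty, an arc, or a single crossing.
\end{itemize}
Enclose each projected vertex in a small box, a disc times a time interval, which the edges enter only through its two end discs. Enclose the rest of the projected edges in thin disjoint tubes. We call the time slices of the tubes \emph{beads}. A bead is a disc that meets the diagram of $S$ in one arc or not at all.

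Shrink $V$ so that it projects into the boxes and tubes, and make $S'$ generic there. Moves in disjoint discs commute up to sign. So, up to sign, $\BNd(S')$ is a composite of steps of two kinds:
\begin{itemize}
\item[(a)] a planar isotopy, or a move of $S$ away from the beads;
\item[(b)] a sequence of moves inside a disc in which the diagram of $S$ is a constant tangle $E$ with at most one crossing. The disc is a bead or the slice of a box.
\end{itemize}
Between two steps, the diagram $D'$ of $S'$ is obtained from the diagram $D$ of $S$ by inserting tangles $T_1,\dots,T_l$ in the beads.

\emph{Step 2: weights.} Each $T_i$ has two endpoints or none. After delooping, each term of $[T_i]$ is a sum of copies of the arc or of the empty diagram. Hence
\[
[D']=\bigoplus_w\,[D']_w ,
\]
where the \emph{weight} $w$ is the sum of the homological degrees in the $[T_i]$. Each $[D']_w$ is a sum of copies of $[D]$, shifted by $w$ in homological degree. The differential is $d_0+d_1$. Here $d_0$ is the differential of the copies of $[D]$, and $d_1$ raises the weight by one.

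We claim that the map of each step is homotopic to a chain map with the following two properties. First, it does not lower the weight. Second, its weight-preserving part is a matrix each of whose entries is homotopic to the map of the same step for $S$, composed with a polynomial in dots.

A step (a) preserves the weight and acts diagonally, so the claim is clear. For a step (b), work with the local complexes in the disc, which decompose in the same way into copies of $[E]$. Write the local map as $f=\sum_i f_i$, where $f_i$ raises the weight by $i$. Let $i$ be minimal with $f_i\ne0$. Then $f_i$ commutes with $d_0$. Since $f$ has homological degree $0$, the entries of $f_i$ are cycles of degree $-i$ in $\Hom([E],[E])$.

If $i<0$, Lemma \ref{lem:braid} gives $f_i=d_0k+kd_0$ for some $k$ that shifts the weight by $i$. Replacing $f$ by $f-dk-kd$ removes $f_i$, and otherwise changes only $f_{i+1}$. After finitely many replacements, $f$ does not lower the weight. The entries of $f_0$ are then cycles of degree $0$, and by Lemma \ref{lem:braid} they are homotopic to polynomials in dots. Tensoring with the identity outside the disc proves the claim.

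\emph{Step 3: the composite.} There are no beads at times $0$ and $1$, so both end complexes are concentrated in weight $0$. No step lowers the weight. The composite therefore equals the product of the weight-preserving parts in weight $0$. Expanding this matrix product expresses $\BNd(S')$ as an element of $M(S)$.
\end{proof}

\subsection{Cobordisms that follow $S$}

\begin{proposition}\label{prop:follow}
Let $S$ be generic and without closed components. If $S'$ follows $S$, then $\BNd(S')\in M(S)$.
\end{proposition}

\begin{proof}
Let $N$ and $Y$ be as in Definition \ref{def:follow}. Put $T=S'\cap Y$, and let $B\subset Y$ be a disjoint union of balls containing $T$ in its interior. Choose a collar $Y\times[0,3]$ outside $N$ in which $S'$ is $T\times[0,3]$. Removing $T\times(1,2)$ cuts $S'$ into two parts. The inner part lies in $N\cup B\times[0,1]$, and the outer part has boundary $T\times\{2\}$.

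Join each of the $4$-balls of $B\times[1,2]$ to the face $s=1$ of $W$ by an arc that starts on $\partial B\times(1,2)$ and otherwise misses $N$, $S'$ and $B\times[0,3]$. Such arcs exist because the complement of these sets is connected. Drag the balls along the arcs, by an ambient isotopy fixing $N$. We can arrange the following for some time $s_0$ near $1$ and some $3$-ball $K\subset\RR^3$:
\begin{itemize}
\item $K\times[s_0,1]$ misses $N$ and contains $B\times[1,2]$.
\item $B\times[0,3]$ meets $\{s\ge s_0\}$ exactly in $B\times[1,2]$, and meets the level $s_0$ in $B\times\{1,2\}$. Apart from $T\times[1,2]$, the cobordism $S'$ is a product for $s\ge s_0$.
\item A vertical plane through $K$ separates $N$ and $B\times\{1\}$ from $B\times\{2\}$.
\end{itemize}

For $s\le s_0$, the cobordism $S'$ is the disjoint union of the truncated inner part and the outer part. Proposition \ref{prop:split} applies to this union. So, up to sign, the map is unchanged if we replace the outer part by any copy of it that is isotopic rel boundary and disjoint from the inner part. The isotopy may pass through the inner part.

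Let $K_+\subset K$ be a ball that contains $B\times\{2\}$ and misses $B\times\{1\}$. Choose the copy inside $K_+\times[s_0-\eta,s_0]$, with $\eta$ so small that this set misses $N\cup B\times[0,1]$. We obtain a cobordism $S''$ with $\BNd(S'')\simeq\pm\BNd(S')$ and
\[
S''\subset N\ \cup\ B\times[0,1]\ \cup\ Q .
\]
Here $Q$ is the $4$-ball $K_+\times[s_0-\eta,s_0]\cup K\times[s_0,s_1]$, for some $s_1<1$ close to $1$.

Let $S_0$ be $S$ minus a thin open collar of its boundary. If the collar is thin enough, $S''$ agrees with $S$ outside
\[
V=S_0\times D^2\ \cup\ B\times[0,1]\ \cup\ Q .
\]
Since $S$ has no closed components, $S_0$ is a union of discs and bands. These give the $0$- and $1$-handles of $S_0\times D^2$. Slide the balls of $B$ along $S_0\times\partial D^2$ onto the $0$-handles. Then $Q$ is one more $0$-handle and $B\times[0,1]$ is a union of $1$-handles, all disjoint from $S$. So $V$ is adapted to $S$, and Proposition \ref{prop:handle} applies to $S''$.
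\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After a small ambient isotopy we may assume that $S$ is generic.

(1) We may assume $S\neq\emptyset$. The cobordism $S'^{\,\partial}$ follows $S^\partial$ and has the same Euler characteristic. By Proposition \ref{prop:follow} and Lemma \ref{lem:M}, its map is an integer multiple of $\BNd(S^\partial)$. Corollary \ref{cor:one} then gives
\begin{equation}\label{eq:bdry}
\BNd(S'^{\,\partial})\simeq\BNd(S^\partial).
\end{equation}

The closed components of $S$ and $S'$ have the same genera $g_1,\dots,g_l$. Pull a small disc from each of them towards the face $s=1$. Up to isotopy, this writes $S=C\circ\hat S$ and $S'=C\circ\hat S'$. Here $\hat S$ and $\hat S'$ have no closed components, and $C$ caps off $l$ counterclockwise circles placed in a row beside the end diagrams. Repeated use of Proposition \ref{prop:split} gives
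\[
\BNd(\hat S)\simeq\pm\BNd(S^\partial)\otimes z_1\otimes\cdots\otimes z_l ,
\]
where $z_i\in A$ is the class of the $i$-th punctured component.

By Proposition \ref{prop:sano}, both coordinates of $z_i$ in the canonical basis depend only on $g_i$. So the same formula holds for $\hat S'$ with the same $z_i$, and \eqref{eq:bdry} gives $\BNd(\hat S')\simeq\pm\BNd(\hat S)$. The sign is $+$ by Corollary \ref{cor:one}. Lemma \ref{lem:faithful} now gives $\BN(\hat S')\simeq\BN(\hat S)$. Composing with $\BN(C)$ and using Sano's isotopy invariance finishes the proof.

(2) By Proposition \ref{prop:follow} and Lemma \ref{lem:M}, $\BNd(S')\simeq a\cdot\BNd(S)$ for some $a\in A$. This map is nonzero by Corollary \ref{cor:one}. Hence $\chi(S')\le\chi(S)$, that is, $m\ge0$.

The cobordism $S^{(m)}$ also follows $S$, so $\BNd(S^{(m)})\simeq a'\cdot\BNd(S)$ for some $a'\in A$. The two coefficients of Proposition \ref{prop:sano} are the same for $S'$ and $S^{(m)}$, and they are units for $S$. Therefore $a-a'$ vanishes at $X=u$ and at $X=v$. It has degree at most one in $X$, so it is zero. Lemma \ref{lem:faithful} completes the proof.
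\end{proof}

\begin{remark}
Local knotting and annulus replacement are cases of Theorem \ref{thm:main} with $S'\cap Y=\emptyset$. The sweep-around move tubes $S$ to a large sphere, so $S'\cap Y$ is one small circle.

For another example, let $S$ be a disc and let $S'$ have a push-off disjoint from $S$. After an isotopy, $S'$ meets the solid torus $Y$ in one circle that bounds a disc in $Y$. Thus $S'$ follows $S$. In particular, two slice discs of a knot that can be pushed off each other induce the same map.
\end{remark}

The negative statements come from one example.

\begin{proposition}\label{prop:example}
The knot $9_{46}$ has slice discs $S_a,S_b$ with $\BN(S_a)\not\simeq\BN(S_b)$ and the following property. There are a parametrization $f$ of $S_a$ and a smooth isotopy rel boundary $f_\epsilon$, $0<\epsilon\le1$, with $f_1$ parametrizing $S_b$, such that as $\epsilon\to0$:
\begin{enumerate}
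\item $f_\epsilon\to f$ in $W^{1,p}$ for every $p<2$;
\item for all small $r$ and all $0\le\rho<r$, the area of the image of $f_\epsilon$ in the shell $\rho<\dist(\cdot,S_a)<r$ tends to $4\pi(r^2-\rho^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The knot bounds a pretzel surface $F$ with three bands. Each band has three half twists, and the middle band is twisted oppositely to the others. Let $a$ and $b$ be the curves through the first two and the last two bands. They are unknotted with framing zero. Surgery on $F$ along them gives the two standard slice discs $S_a,S_b\colon\emptyset\to9_{46}$. Sundberg and Swann \cite{SS22} showed that these discs induce different maps on Khovanov homology.

The curves $a$ and $b$ cross three times in the middle band and meet once on $F$. Push $F$ off itself to $F^+$, choosing the side so that the fourth crossing cancels one of the other three. Then $a\cup b^+$ is a Hopf link, whose components bound discs meeting once. Each surgery uses two parallel copies of such a disc. So the copy of $S_b$ built on $F^+$ meets $S_a$ transversely in four points.

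Use the normal exponential map to give a neighborhood of $S_a$ coordinates $(x,z)$ with $|x|\le1$ and $|z|\le2r_1$. Choose them so that $F^+$ lies in a constant normal direction near the boundary, and put $f(x)=(x,0)$. Join $\partial F^+$ back to the knot by an annulus. With $r_1$ small and a suitable coordinate $x$, this gives a position of $S_b$ that meets the neighborhood in three pieces:
\begin{itemize}
\item the collar $\{|x|\ge\frac12,\ z=0\}$;
\item an annulus contained in the product of $\{|x|\le\frac12\}$ with a ray;
\item four normal discs over points with $|x|<\frac12$.
\end{itemize}
Choose a parametrization $f_1$ of $S_b$ that equals $f$ for $|x|\ge\frac12$.

Let $\psi$ be smooth and nondecreasing, equal to $0$ on $[0,\frac12]$ and to $1$ near $1$. Define diffeomorphisms
\[
g_\epsilon(x)=\bigl(\epsilon+(1-\epsilon)\psi(|x|)\bigr)x,\qquad
\theta_\epsilon(x,z)=\bigl(g_{\epsilon+(1-\epsilon)\psi(|z|/2r_1)}(x),\,z\bigr),
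\]
and extend $\theta_\epsilon$ by the identity. The maps $\theta_\epsilon$ are uniformly Lipschitz. Put $f_\epsilon=\theta_\epsilon\circ f_1\circ g_\epsilon^{-1}$.

We have $f_\epsilon(x)=f(x)$ for $|x|\ge\epsilon/2$, and $f_\epsilon(x)=\theta_\epsilon f_1(x/\epsilon)$ otherwise. Hence $\|f_\epsilon-f\|_{W^{1,p}}^p=O(\epsilon^{2-p})$, which proves (1). In the region $|z|\le r_1$, the collar stays inside $S_a$ and the normal discs remain normal discs. The image of the annulus there has area $O(\epsilon)$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:area}]
We may assume $S^\partial\ne\emptyset$. For small $r_0$, an orthonormal framing of the normal bundle identifies the $r_0$-neighborhood of $S^\partial$ with the product of $S^\partial$ and a disc of radius $r_0$. As $r_0\to0$, the ratio of the Euclidean metric to the product metric tends to $1$. Let $Y_\sigma$ be the set of points at distance $\sigma$ from $S^\partial$.

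By the coarea formula and \eqref{eq:area},
\[
\int_\rho^r\operatorname{length}(S'\cap Y_\sigma)\,d\sigma<\int_\rho^r2\pi\kappa\sigma\,d\sigma .
\]
By Sard's theorem there is $\sigma\in(\rho,r)$ such that $T=S'\cap Y_\sigma$ is a transverse intersection of length less than $2\pi\kappa\sigma$. Since $\kappa<2$, we can choose $r_0$ so that $T$ has length less than $4\pi\sigma$ in the product metric. We examine the projections of $T$ to the two factors of $Y_\sigma=S^\partial\times S^1$.

Fix disjoint arcs that cut $S^\partial$ into discs, together with disjoint product neighborhoods. Curves of sufficiently small total length miss some parallel copy of each arc. So if $r_0$ is small, the projection of $T$ lies in a disjoint union $\Delta$ of discs in the interior of $S^\partial$.

Let $n_1,\dots,n_l$ be the winding numbers of the components of $T$ around $S^1$. The group $H_1(W\setminus S^\partial)$ is free on the meridians, and $T$ bounds the part of $S'$ outside $Y_\sigma$. Hence $\sum n_i=0$. If some $n_i$ were nonzero, then $\sum|n_i|\ge2$, and $T$ would have length at least $4\pi\sigma$. Thus all $n_i$ vanish.

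Each component of $T$ therefore covers an arc of the circle of at most half its own length. The circle has length $2\pi\sigma$, so these arcs do not cover it. It follows that $T\subset\Delta\times J$ for an arc $J\subset S^1$. This set is a disjoint union of $3$-balls, so $S'$ follows $S$, and Theorem \ref{thm:main} applies.

The statement about $\kappa>4$ follows from Proposition \ref{prop:example}(2), with $S=S_a$ and $S'$ the image of $f_\epsilon$ for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cont}]
(1) Choose $\kappa<2$ larger than the lower limit, and let $r_0$ be given by Theorem \ref{thm:area}. There are $0<\rho<r\le r_0$ such that the compact shell $\{\rho\le\dist(\cdot,S^\partial)\le r\}$ has $\mu$-measure less than $\kappa\pi(r^2-\rho^2)$. By weak convergence, $S_n$ satisfies \eqref{eq:area} for all large $n$.

(2) For $p<2$, Proposition \ref{prop:example}(1) gives a $W^{1,p}$-isotopy from $S_a$ to $S_b$.

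For $p\ge2$, it suffices to show that the homotopy class of $\BN$ is locally constant in the $W^{1,2}$ norm. Let $f$ parametrize $S$. Take $\kappa=1$ in Theorem \ref{thm:area}, and choose $r\le r_0$ so that the shell $Z=\{r/2\le\dist(\cdot,S^\partial)\le r\}$ is at distance at least $\delta>0$ from $S$. For another embedding $f'$, put $\Omega=\{|f'-f|\ge\delta\}$. Then
\[
\Area\bigl(\operatorname{im}f'\cap Z\bigr)\le\frac12\int_\Omega|\nabla f'|^2
\le\int_\Omega|\nabla f|^2+\|\nabla f'-\nabla f\|_{L^2}^2 .
\]
The measure of $\Omega$ is at most $\delta^{-2}\|f'-f\|_{L^2}^2$. So the right side tends to zero as $f'\to f$ in $W^{1,2}$, and \eqref{eq:area} holds for all $f'$ near $f$.
\end{proof}

\end{document}
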